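\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[Unit circle zeros of Gaussian $\beta$-ensemble moments]{Unit circle zeros of Gaussian $\beta$-ensemble moments:\\ the large genus case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moment of order $2p$ of the Gaussian $\beta$-ensemble is a polynomial in the matrix size $N$. Up to a power of $\beta$, the coefficient of $N^{p+1-g}$ is a polynomial of degree $g$ in $\beta/2$, and Witte and Forrester conjectured that its zeros are simple and lie on the unit circle. We prove this for all $p$ when $g$ exceeds an absolute constant, and for all $p$ when $g\le6$, which leaves a bounded number of coefficients of each moment undecided. We also obtain a large genus asymptotic formula for complex $\beta$, uniform in $p$, which locates every zero.
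\end{abstract}

\maketitle
\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

In this paper we study the zeros, in the Dyson index $\beta$, of the coefficients in the topological expansion of the Gaussian $\beta$-ensemble. Witte and Forrester \cite{WF} conjectured that all of them are simple and lie on the circle $|\beta/2|=1$. We prove the conjecture outside a finite set of genera, in two steps:
\begin{enumerate}
\item We solve a Ward identity in terms of weighted lattice paths. Together with the duality $\beta\leftrightarrow4/\beta$, this splits each coefficient into two mirror halves which evolve separately, up to an exponentially small error.
\item We find the asymptotics of one half, uniformly in the order of the moment. It is an exponential times a Gamma function, and in particular has no zeros in the closed unit disc. The conjecture in large genus follows.
\end{enumerate}
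We begin by recalling the setting.

\subsection{Background and motivation}

\subsubsection{Moments and their topological expansion}
Put $\kappa=\beta/2$, and let $\langle\cdot\rangle$ denote the average for the probability density on $\mathbb R^N$ proportional to
\begin{equation}\label{eq:density}
\prod_{i<j}|\lambda_i-\lambda_j|^{2\kappa}\prod_i e^{-\lambda_i^2/2}.
\end{equation}
In the variables $t=\kappa N$ and $z=-\kappa$, the even moments take the form
\begin{equation}\label{eq:moments}
\mu_p(t,z):=\kappa\Big\langle\sum_i\lambda_i^{2p}\Big\rangle=\sum_{g=0}^p t^{p+1-g}P_{p,g}(z),
\end{equation}
where $P_{p,g}$ is a palindromic polynomial of degree $g$ \cite{DE}. For instance,
\[
\mu_3=5t^4+22(1+z)t^3+(32+54z+32z^2)t^2+(15+32z+32z^2+15z^3)t.
\]
The other usual normalizations of \eqref{eq:density} change $P_{p,g}$ only by a constant and a power of $\kappa$.

The polynomial $P_{p,g}$ is a weighted count of one-face maps with $p$ edges and $p+1-g$ vertices, on orientable and non-orientable surfaces \cite{LC}. Thus $g$ is the Euler genus, which we simply call the genus. Each fixed genus can be computed from the $\beta$-deformed loop equations \cite{CE,WF}. At $\beta=2$ and $\beta=1$ one also has the linear recursions of Harer--Zagier \cite{HZ} and Ledoux \cite{Le}.

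\subsubsection{The unit circle conjecture}
On the basis of the moments they computed, Witte and Forrester proposed the following.

\begin{conjecture}[{\cite[Conjecture 2]{WF}}]\label{conj}
For all $p\ge g\ge1$, the zeros of $P_{p,g}$ are simple and lie on the unit circle.
\end{conjecture}

Similar patterns have been observed for the structure function of the log-gas \cite{FJM} and for other classical ensembles \cite{FRW}. Marchal \cite{Ma} treated the other conjecture of \cite{WF}, on the shape of the resolvent. For Conjecture \ref{conj} we know of no earlier result beyond the verification of individual moments.

One difficulty is cancellation. The coefficients of $P_{p,g}$ are positive, but on most of the circle its values are smaller than $P_{p,g}(1)$ by a power of $g$. A second difficulty is that the number of vertices $p+1-g$ may be bounded, comparable to $g$, or arbitrarily larger.

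\subsubsection{Wavefunctions}
Averages of ratios of characteristic polynomials satisfy second order differential equations \cite{DL}, which are also known as quantum curves or BPZ equations \cite{MS}. We use the wavefunction $\langle\prod_i(x'-\lambda_i)/(x-\lambda_i)\rangle$, whose Taylor coefficients at $x'=x$ obey a linear three-term recursion. Our derivation follows Aomoto's integration by parts \cite{Ao}. A system of a similar kind appears in the work of Qu and Valk\'o \cite{QV} on the $\mathrm{Sine}_\beta$ process.

\subsection{Main results}
Let $S_{p,g}(z)$ be the sum of the terms of degree at most $g/2$ in $(1-z)P_{p,g}(z)$. Since $P_{p,g}$ is palindromic,
\begin{equation}\label{eq:split}
(1-z)P_{p,g}(z)=S_{p,g}(z)-z^{g+1}S_{p,g}(1/z).
\end{equation}
Put $\phi_{p,g}=P_{p,g}'(0)/P_{p,g}(0)-\gamma$, where $\gamma$ is Euler's constant.

\begin{theorem}\label{thm:asym}
As $g\to\infty$, uniformly in $p\ge g$ and $|z|\le1$, we have $\phi_{p,g}=O(\log g)$ and
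\[
S_{p,g}(z)=P_{p,g}(0)\,e^{\phi_{p,g}z}\,\Gamma(2-z)\,(1+o(1)).
\]
\end{theorem}

\begin{theorem}\label{thm:main}
There is an absolute constant $g_0$ such that Conjecture \ref{conj} holds for all $p\ge g\ge g_0$. If the zeros are $e^{i\theta_k}$ with $0<\theta_1<\dots<\theta_g<2\pi$, then
\[
(g+1)\theta_k-2\phi_{p,g}\sin\theta_k-2\arg\Gamma(2-e^{i\theta_k})=2\pi k+o(1)
\]
as $g\to\infty$, uniformly in $p$ and $k$.
\end{theorem}

In Section \ref{sec:examples} we also prove the conjecture for $g\le6$ and all $p$.

\subsection{Comments and open problems}
\begin{itemize}
\item We do not prove Conjecture \ref{conj} in full. The genera $7\le g<g_0$ remain open, and we have not computed $g_0$, because the last step of the proof uses compactness. For each fixed $g$, Section \ref{sec:examples} gives a finite sufficient test which covers all $p$ at once.
\item The factor $\Gamma(2-z)/(1-z)=\Gamma(1+\beta/2)$ is familiar from the right tail of the eigenvalue density \cite{BN}. The proof shows that the circle property in large genus comes down to the absence of zeros of this function for complex $\beta$.
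\item It would be interesting to prove that the zeros in consecutive genera interlace, and to treat the Laguerre and Jacobi ensembles.
\end{itemize}

\section{A path model for the moments}

In this section we express $P_{p,g}$ as a sum over lattice paths.

\subsubsection*{Notation}
We write $[z^i]f$ for a coefficient of a polynomial $f(z)$, and $\|f\|$ for the sum of the absolute values of its coefficients. The letters $C,c$ denote positive constants which may change from line to line. They are absolute unless stated otherwise.

\subsection{Loop equations and the wavefunction}

\begin{lemma}[Duality, \cite{DE}]\label{lem:dual}
The moment $\mu_p$ is a polynomial in $t,z$, and $P_{p,g}(z)=z^gP_{p,g}(1/z)$.
\end{lemma}

\begin{proof}
Let $\tau_k=\kappa\sum_i\lambda_i^k$, so that $\tau_0=t$. For a monomial $F$ in $\tau_1,\tau_2,\dots$ and $k\ge-1$, integration by parts gives
\[
\langle\tau_{k+2}F\rangle=\sum_{a+b=k}\langle\tau_a\tau_bF\rangle+(1+z)(k+1)\langle\tau_kF\rangle-z\sum_{n\ge1}n\Big\langle\tau_{k+n}\frac{\partial F}{\partial\tau_n}\Big\rangle.
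\]
This identity is homogeneous when $\tau_k$, $1+z$ and $z$ are given weights $k/2+1$, $1$ and $2$. By induction, $P_{p,g}$ is a linear combination of the polynomials $z^i(1+z)^{g-2i}$.
\end{proof}

Let $e_k$ be the $k$th elementary symmetric function of the formal series $r_i=(x-\lambda_i)^{-1}$ in $1/x$, and put $\psi_k(x)=k!\,\kappa^k\langle e_k\rangle$. Then $\psi_0=1$ and $\psi_1=\sum_p\mu_px^{-2p-1}$.

\begin{proposition}\label{prop:rec}
For $k\ge1$,
\begin{equation}\label{eq:rec}
x\psi_k=\psi_{k+1}+\big(t+(k-1)z\big)\psi_{k-1}-\tfrac1k\,\partial_x\psi_k .
\end{equation}
\end{proposition}

\begin{proof}
Integrate by parts along the vector field $v_i=r_i\,\partial e_k/\partial r_i$. Since $r_i-r_j=(\lambda_i-\lambda_j)r_ir_j$, we have
\[
\sum_i\frac{\partial v_i}{\partial\lambda_i}=-\partial_xe_k,\qquad
\sum_{i\ne j}\frac{v_i-v_j}{\lambda_i-\lambda_j}=k(k+1)e_{k+1},
\]
and $\sum_i\lambda_iv_i=kxe_k-(N-k+1)e_{k-1}$. Hence
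\[
\big\langle-\partial_xe_k+\kappa k(k+1)e_{k+1}-kxe_k+(N-k+1)e_{k-1}\big\rangle=0.
\]
Multiplying by $(k-1)!\,\kappa^k$ gives \eqref{eq:rec}.
\end{proof}

Write $\psi_k=\sum_{n\ge k-1}c_{k,n}x^{k-2n-2}$. Then $c_{1,0}=t$, $c_{1,p}=\mu_p$, and for $k,n\ge1$,
\begin{equation}\label{eq:coef}
c_{k,n}=c_{k+1,n}+\big(t+(k-1)z\big)c_{k-1,n-1}+\frac{2n-k}{k}\,c_{k,n-1},
\end{equation}
where $c_{0,n}=0$ for $n\ge0$. This determines each $c_{k,n}$ as a polynomial in $t,z$. The genus $g$ parts $\psi_{k,g}=\sum_n\big([t^{n+1-g}]c_{k,n}\big)x^{k-2n-2}$ satisfy
\begin{equation}\label{eq:genus}
x\psi_{k,g}-\psi_{k+1,g}-\psi_{k-1,g}=(k-1)z\,\psi_{k-1,g-1}-\tfrac1k\,\partial_x\psi_{k,g-1},\qquad \psi_{0,g}=\delta_{g,0}.
\end{equation}
They form the only solution with $\psi_{k,g}=O(1/x)$ for $k\ge1$, and $\psi_{1,g}=\sum_pP_{p,g}x^{-2p-1}$.

\subsection{Words and paths}
We uniformize the spectral curve by $x=s+1/s$ with $s=O(1/x)$, and put
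\[
\xi=\frac{s^2}{1-s^2},\qquad B_p(D)=[x^{-2p-1}]\,s\,\xi^D .
\]

\begin{definition}\label{def:paths}
A \emph{word} $\omega$ of length $g$ is a sequence of letters $(a_m,b_m)\in\{0,1\}^2$, $1\le m\le g$, with $b_1=0$. Its \emph{degrees} are $D_m=m+\sum_{i\le m}(a_i+b_i)$.

A \emph{path} over $\omega$ consists of levels $\ell_0=0,\ell_1,\dots,\ell_g\in\mathbb Z_{\ge0}$ and a type for each step. With $\ell=\ell_{m-1}$, $D=D_{m-1}$ and $b=b_m$, the $m$th step is one of the following:
\[
\begin{array}{lll}
\text{a \emph{fall}} & \text{to any }\ell_m\le\ell, & \text{of weight }(2D+1-\ell)/(\ell+1);\\
\text{a \emph{climb}} & \text{to }\ell_m=\ell+1, & \text{of weight }b;\\
\text{a \emph{jump}} & \text{to any }\ell_m\le\ell+1+b, & \text{of weight }z(\ell+1+b).
\end{array}
\]
Climbs are allowed only when $b=1$. The weight of a path is the product of the weights of its steps. For $g\le D\le3g-1$, we let $u_g(D)\in\mathbb R[z]$ be the total weight of the paths with $\ell_g=0$, over all words with $D_g=D$.
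\end{definition}

Since $\ell_m\le D_m$, all weights are positive for $z>0$.

\begin{proposition}\label{prop:paths}
For $g\ge1$ we have $\psi_{1,g}=s\sum_Du_g(D)\xi^D$. Consequently
\begin{equation}\label{eq:PB}
P_{p,g}=\sum_DB_p(D)\,u_g(D),
\end{equation}
and each $u_g(D)$ is invariant under $f(z)\mapsto z^gf(1/z)$.
\end{proposition}

\begin{proof}
We have $\psi_{k,0}=s^k$, and we look for a solution $\psi_{k,g}=s^kh_g(k)$ with $h_g(k)$ polynomial in $\xi$. Note that $-\partial_x=\xi\partial_s$ and $s\partial_s=2\xi(1+\xi)\partial_\xi$. After multiplication by $(1+\xi)s^{1-k}$, equation \eqref{eq:genus} reads
\begin{multline*}
(1+2\xi)h_g(k)-(1+\xi)h_g(k-1)-\xi h_g(k+1)\\
=(1+\xi)\Big(z(k-1)h_{g-1}(k-1)+\xi h_{g-1}(k)+\tfrac2k\,\xi^2(1+\xi)\partial_\xi h_{g-1}(k)\Big).
\end{multline*}
Define $f_g$ by $\sum_{k\ge1}h_g(k)\big(\frac w{1+w}\big)^k=w(1+w)f_g(w)$, so that $f_0=1/(1+w)$ and $h_g(1)=f_g(0)$. For $g\ge1$ the equation becomes $(w-\xi)f_g(w)+\xi f_g(0)=H_g(w)$, where
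\[
H_g=(1+\xi)\Big(zw^2\partial_w\big(w(1+w)f_{g-1}\big)+\xi w(1+w)f_{g-1}+2\xi^2(1+\xi)\,\partial_\xi\!\int_0^wf_{g-1}\Big).
\]
As $H_g(0)=0$, a solution is $f_g=(H_g(w)-H_g(\xi))/(w-\xi)$.

This gives $f_1=(1+\xi)(zw+(1+z)\xi)$. If $w^\ell\xi^{D-\ell}$ stands for level $\ell$ and degree $D$, this is the sum over all first steps. For $g\ge2$, a monomial $w^\ell\xi^n$ of $f_{g-1}$ contributes to $H_g$ the polynomial
\[
\sum_{a,b\in\{0,1\}}\xi^{n+a}\Big(z(\ell+1+b)w^{\ell+2+b}+\xi w^{\ell+1+b}+\frac{2n}{\ell+1}\,\xi^{1+b}w^{\ell+1}\Big).
\]
The divided difference replaces $w^k$ by $\sum_{\ell'<k}w^{\ell'}\xi^{k-1-\ell'}$. Since $1+2n/(\ell+1)=(2D+1-\ell)/(\ell+1)$ for $n=D-\ell$, we obtain the three steps of Definition \ref{def:paths}. The last assertion follows from Lemma \ref{lem:dual}, because the series $s\xi^D$ are linearly independent.
\end{proof}

The palindromic symmetry holds only after summing over words. It fails for a single word, already when $g=2$. We also need the following facts, proved in Appendix \ref{app}.

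\begin{lemma}\label{lem:B}
We have $B_p(D)>0$ for $1\le D\le p$, and $B_p(D)=0$ for $D>p$. For $1\le D<p$ the ratio $B_p(D)/B_p(D+1)$ is nondecreasing in $D$, and it is at most $C(y+\sqrt y)$, where $y=D/(p-D)$.
\end{lemma}

\section{Separating the two halves}

In this section we show that the middle coefficients of $(1-z)u_g(D)$ are exponentially small, and deduce a recursion for its lower half.

\subsection{Excursions}
The path which only falls from $0$ to $0$ has weight $A(\omega)=\prod_{m=0}^{g-1}(2D_m+1)$. Let $A_g(D)$ be the sum of $A(\omega)$ over the words with $D_g=D$. Then $A_g(D)\ge g!$, and $A_g=TA_{g-1}$ for $g\ge2$, where $T$ is the matrix with entries
\[
T(D,D')=(2D'+1)\binom2{D-D'-1}.
\]
The \emph{normalized} weight of the $m$th step is its weight divided by $2D_{m-1}+1$.

An \emph{excursion} is a piece of path from level $0$ to its next visit to level $0$, other than a single fall. Fix an infinite word. For $n,r\ge1$ with $r\le(n+r)/100$, let $q(n,r)$ be the total normalized weight of the excursions from time $n$ to time $n+r$. For other $n,r\ge1$ put $q(n,r)=0$. Finally set
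\begin{equation}\label{eq:V}
V_n=\frac{b_{n+1}+z(1+b_{n+1})(2+b_{n+1})}{2D_n+1}.
\end{equation}
The next two lemmas are proved in Appendix \ref{app}.

\begin{lemma}[Short excursions]\label{lem:short}
For every word, $\|q(n,r)\|\le C(2/3)^r/n$ and $\|V_n-\sum_rq(n,r)\|\le C/n^2$.
\end{lemma}

\begin{lemma}[Long excursions]\label{lem:long}
Let $E_g(D)$ be the contribution to $u_g(D)$ of the paths which end with an excursion of length greater than $g/100$. Uniformly in $D$,
\begin{enumerate}[label=\roman*)]
\item $\|u_g(D)\|\le e^{o(g)}A_g(D)$;
\item $\sum_{i\le3g/5}[z^i]E_g(D)\le Ce^{-cg}A_g(D)$.
\end{enumerate}
\end{lemma}

Let $R_r(z)$ be the matrix whose $(D,D')$ entry is the total weight of the excursions of length $r$ from degree $D'$ to degree $D$, summed over their letters. Its entries have degree at most $r$ in $z$. Cutting a path at its last visit to $0$ before time $g\ge2$ gives
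\begin{equation}\label{eq:renewal}
u_g=Tu_{g-1}+\sum_{r\le g/100}R_r(z)\,u_{g-r}+E_g .
\end{equation}
By Lemma \ref{lem:short}, the entries which occur here satisfy
\begin{equation}\label{eq:Rbound}
\|R_r(D,D')\|\le Cg^{-1}(2/3)^r\,T^r(D,D').
\end{equation}

\subsection{The middle coefficients}
Put $v_g=(1-z)u_g$.

\begin{proposition}\label{prop:flat}
If $|i-g/2|\le g/20$, then $|[z^i]v_g(D)|\le Ce^{-cg}A_g(D)$.
\end{proposition}

\begin{proof}
Replace $z$ by $1/z$ in \eqref{eq:renewal} and multiply by $z^g$. By Proposition \ref{prop:paths},
\[
u_g=zTu_{g-1}+\sum_{r\le g/100}z^rR_r(1/z)\,u_{g-r}+z^gE_g(1/z).
\]
Subtracting $z$ times \eqref{eq:renewal} removes the term containing $T$ and leaves
\begin{equation}\label{eq:contract}
v_g=\sum_{r\le g/100}\widetilde R_r\,v_{g-r}+z^gE_g(1/z)-zE_g(z),\qquad
\widetilde R_r=\frac{z^rR_r(1/z)-zR_r(z)}{1-z}.
\end{equation}
The numerator of $\widetilde R_r$ vanishes at $z=1$. So the entries of $\widetilde R_r$ are polynomials of degree at most $r$, and they satisfy \eqref{eq:Rbound} with an extra factor $2(r+1)$.

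Let $\rho(g,i)=\max_D|[z^i]v_g(D)|/A_g(D)$. For $2g/5\le i\le3g/5$, equation \eqref{eq:contract} and Lemma \ref{lem:long} ii) give
\begin{equation}\label{eq:rho}
\rho(g,i)\le\frac Cg\sum_{r\le g/100}(r+1)(2/3)^r\max_{i-r\le i'\le i}\rho(g-r,i')+Ce^{-cg}.
\end{equation}
Put $d(g,i)=\max\big(0,\min(i-2g/5,\,3g/5-i)\big)$. Then $d(g,i)\le g/10$, and $d(g-r,i')\ge d(g,i)-r$ for the indices in \eqref{eq:rho}. Fix $0<\vartheta\le c$ with $e^\vartheta<3/2$. We claim that, for some $M$ and all $g,i$,
\[
\rho(g,i)\le M\exp\big(\vartheta g/40-\vartheta d(g,i)\big).
\]
For $M$ large this holds when $d(g,i)=0$, by Lemma \ref{lem:long} i), and for any fixed finite set of $g$. In the remaining cases it follows from \eqref{eq:rho} by induction on $g$, since each of the two terms is at most half of the required bound when $g$ and $M$ are large. Finally, $d(g,i)\ge g/20$ in the range of the proposition.
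\end{proof}

Let $S_g(D)$ be the sum of the terms of degree at most $g/2$ in $v_g(D)$. Then $S_1(D)=1$, and $S_{p,g}=\sum_DB_p(D)S_g(D)$.

\begin{corollary}\label{cor:word}
There are polynomials $\nu_m(D)$, with $\|\nu_m(D)\|\le Ce^{-cm}$ and nonnegative constant terms, such that the following holds. For each word, define $\sigma_1=1$ and
\begin{equation}\label{eq:sigma}
\sigma_m=\sigma_{m-1}+\sum_{r=1}^{m-1}q(m-r,r)\,\sigma_{m-r}+\nu_m\qquad(m\ge2),
\end{equation}
where $\nu_m=\nu_m(D_m)$. Then $S_g(D)=\sum_{\omega:\,D_g=D}A(\omega)\,\sigma_g(\omega)$.
\end{corollary}

\begin{proof}
Define $\nu_g$ by
\[
A_g(D)\nu_g(D)=\Big(S_g-TS_{g-1}-\sum_{r\le g/100}R_rS_{g-r}\Big)(D).
\]
The formula for $S_g$ then follows by induction. At $z=0$ the right side equals $E_g(D)\ge0$.

To bound $\nu_g$, multiply \eqref{eq:renewal} by $1-z$ and keep the terms of degree at most $g/2$. The term coming from $E_g$ is exponentially small relative to $A_g$, by Lemma \ref{lem:long} ii). The truncation of $R_rv_{g-r}$ differs from $R_rS_{g-r}$ only through the coefficients $[z^i]v_{g-r}$ with $g/2-r<i\le g/2$, and the same holds for $Tv_{g-1}$ with $r=1$. For large $g$ these coefficients are covered by Proposition \ref{prop:flat}.
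\end{proof}

\section{Large genus asymptotics}

In this section we solve \eqref{eq:sigma} asymptotically, average over words, and identify the limit.

\subsection{Averaging over words}
Given $p\ge g$, let $\mathbb P$ be the probability measure on words of length $g$ defined by $\mathbb P(\omega)=A(\omega)B_p(D_g)/Z$, where $Z$ is the normalizing constant. By Corollary \ref{cor:word} and \eqref{eq:PB},
\begin{equation}\label{eq:average}
S_{p,g}=Z\,\E\sigma_g,\qquad P_{p,g}(0)\ge Z.
\end{equation}
Put $X_m=\sum_{n=1}^{m-1}V_n$, and let $j=p+1-g$ be the number of vertices. Both $X_m$ and $\sigma_m$ depend only on the first $m$ letters. We use three lemmas, again proved in Appendix \ref{app}.

\begin{lemma}\label{lem:scalar}
Let $\theta<1$ and $K>0$. Suppose that complex numbers $\sigma_m,q(n,r),\nu_m,V_n$ satisfy \eqref{eq:sigma} and
\[
|\sigma_1|\le K,\quad|\nu_m|\le K\theta^m,\quad|q(n,r)|\le K\theta^r/n,\quad\Big|V_n-\sum_rq(n,r)\Big|\le K/n^2.
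\]
Then $\eta_m=e^{-X_m}\sigma_m$ satisfies $|\eta_m|\le C$ and $|\eta_m-\eta_n|\le C/n$ for $m\ge n$. If $\sigma_1=1$ and all $q(n,r),\nu_m,V_n$ are nonnegative, then also $\eta_m\ge c$. Here $C,c$ depend only on $\theta,K$.
\end{lemma}

\begin{lemma}[Concentration]\label{lem:conc}
Let $|z|\le1$ and $1\le n\le g$, and let $Y$ be the real or the imaginary part of $X_g-X_n$. Then $\E e^{y(Y-\E Y)}\le e^{Cy^2/n}$ for all real $y$.
\end{lemma}

\begin{lemma}[Initial letters]\label{lem:initial}
If $g\to\infty$ and $j/\log g\to\infty$, then each fixed bit $a_m$ or $b_m$, other than $b_1$, equals $1$ with probability tending to one.
\end{lemma}

\begin{proposition}\label{prop:compact}
Put $F_{p,g}(z)=e^{-\E X_g}\,\E\sigma_g$. Then $F_{p,g}(0)\ge c$, and for $1\le n\le g$ and $|z|\le1$,
\begin{equation}\label{eq:approx}
\big|F_{p,g}(z)-e^{-\E X_n}\,\E\sigma_n\big|\le C/\sqrt n.
\end{equation}
In particular, any sequence $F_{p,g}$ with $g\to\infty$ has a subsequence which converges uniformly on the closed unit disc.
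\end{proposition}

\begin{proof}
Extend each word by zeros. Lemma \ref{lem:scalar} applies uniformly in the word and in $|z|\le1$, by Lemma \ref{lem:short} and Corollary \ref{cor:word}. Write $\bar X=X-\E X$, so that $F_{p,g}=\E[\eta_ge^{\bar X_g}]$. At $z=0$, the bound $\eta_g\ge c$ and Jensen's inequality give $F_{p,g}(0)\ge c$.

By Lemma \ref{lem:conc}, the variables $e^{\bar X_g}$ and $e^{\bar X_n}$ are bounded in $L^2$, and $e^{\bar X_g-\bar X_n}-1$ has $L^2$ norm $O(n^{-1/2})$. We may therefore replace $\eta_g$ by $\eta_n$, and then $\bar X_g$ by $\bar X_n$, with total error $O(n^{-1/2})$. This proves \eqref{eq:approx}.

For fixed $n$, the function $e^{-\E X_n}\E\sigma_n$ depends continuously on the law of the first $n$ letters, which lies in a compact simplex. A diagonal argument gives the last assertion.
\end{proof}

\subsection{Few vertices}
To identify the limits it is enough to know them near $z=0$. When $j=O(\log p)$ they can be read off from the tail of the eigenvalue density.

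\begin{proposition}\label{prop:few}
Fix $K>0$. As $p\to\infty$, uniformly in $1\le j\le K\log p$ and $|z|\le1/100$,
\begin{equation}\label{eq:few}
P_{p,g}(z)=P_{p,g}(0)\,(2p)^z\,\Gamma(1-z)\,(1+o(1)).
\end{equation}
\end{proposition}

\begin{proof}
Sum \eqref{eq:coef} over the indices $k,k+1,\dots$ and put $\ell=k-1$. This shows that $\mu_p/t$ is the total weight of the paths of length $p$ over the zero word which end at $0$, once the weight of a jump is changed to $t+z(\ell+1)$.

Let $|t|\le2K$ and $|z|\le1/100$. Since $\ell\le D$, the normalized weight of a jump has modulus at most $1/24$, apart from a bounded number of initial steps. The proof of Lemma \ref{lem:short} therefore applies to excursions of every length, with $V_n=2(t+z)/(2n+1)$ and constants depending on $K$. Apply Lemma \ref{lem:scalar}, taking for $\nu_m$ the normalized weight of the excursions from time $0$ to time $m$. Since $X_p=(t+z)(\log2p+\mathrm{const}+O(1/p))$, we get
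\begin{equation}\label{eq:G}
\frac{\mu_p(t,z)}{t\,(2p-1)!!}=(2p)^{t+z}\big(G(t,z)+O(1/p)\big).
\end{equation}
Here $G$ is continuous, and holomorphic in the interior, as a uniform limit of entire functions.

Now take $t=\kappa N$ and $z=-\kappa$ with $N,\kappa$ fixed. By Mehta's integral \cite[Chapter 4]{Fo}, the total mass of \eqref{eq:density} is $(2\pi)^{N/2}\prod_{i=1}^N\Gamma(1+i\kappa)/\Gamma(1+\kappa)$. By dominated convergence, the one-point density is therefore asymptotic to
\[
\frac{N\,\Gamma(1+\kappa)}{\sqrt{2\pi}\,\Gamma(1+N\kappa)}\,|\lambda|^{2\kappa(N-1)}e^{-\lambda^2/2}\qquad(|\lambda|\to\infty).
\]
Integrating against $\lambda^{2p}$ and letting $p\to\infty$ gives $G(t,z)=\Gamma(1-z)/\Gamma(1+t)$ at these points. For each $t>0$ the points $z=-t/N$ accumulate at $0$, so this formula holds identically.

It remains to extract the coefficient of $t^{j-1}$, as in \cite{Hw}. With $L=\log2p$, $k=j-1$ and $h(t)=\sum_nh_nt^n$,
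\[
[t^k]\,e^{Lt}h(t)=\frac{L^k}{k!}\sum_nh_n\frac{k(k-1)\cdots(k-n+1)}{L^n}.
\]
We have $k/L\le K$. For $h(t)=1/\Gamma(1+t)$ the sum is $1/\Gamma(1+k/L)+o(1)$, which is bounded away from zero. For the error term in \eqref{eq:G} it is $O(1/p)$, by Cauchy's estimates on $|t|=2K$. This proves \eqref{eq:few}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:asym}]
Consider a sequence with $g\to\infty$ along which $F_{p,g}$ converges uniformly on the closed disc, to $F$ say. By Proposition \ref{prop:compact}, $F(0)>0$. We claim that
\begin{equation}\label{eq:limit}
F(z)=F(0)\,e^{\alpha z}\,\Gamma(2-z)\quad\text{for some }\alpha\in\mathbb R.
\end{equation}
By \eqref{eq:V}, $\E X_g$ is an affine function of $z$ with real slope $\varphi=O(\log g)$. By \eqref{eq:average},
\begin{equation}\label{eq:SF}
S_{p,g}(z)/P_{p,g}(0)=e^{\varphi z}F_{p,g}(z)/F_{p,g}(0).
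\end{equation}

Suppose first that $p\le2g$ and that \eqref{eq:few} holds along the sequence. This is eventually the case if $j/\log g$ is bounded. For $|z|\le1/100$, Lemma \ref{lem:long} i) and \eqref{eq:average} bound the last term of \eqref{eq:split} by $100^{-g/2}e^{o(g)}P_{p,g}(0)$. Hence, on this small disc,
\[
F_{p,g}(z)/F_{p,g}(0)=e^{(\log2p-\varphi)z}\,\Gamma(2-z)\,(1+o(1)).
\]
Differentiating at $0$ shows that $\log2p-\varphi$ converges. So \eqref{eq:limit} holds near $0$, and then on the closed unit disc by analyticity and continuity.

Suppose next that $j/\log g\to\infty$. By Lemma \ref{lem:initial}, the law of the first $n$ letters has the same limit for all such sequences. By \eqref{eq:approx}, so does $F_{p,g}$. Since $K$ is arbitrary in Proposition \ref{prop:few}, there is a sequence for which $j/\log g$ tends to infinity so slowly that $p\le2g$ and \eqref{eq:few} still hold. The common limit therefore satisfies \eqref{eq:limit}. Every sequence has a subsequence of one of these two kinds, which proves the claim.

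Comparing derivatives at $0$ in \eqref{eq:SF}, and using $\Gamma'(2)=1-\gamma$, gives $\phi_{p,g}=\varphi+\alpha+o(1)$. Thus the asymptotic formula holds along our sequence. Moreover $\alpha$ is bounded by an absolute constant, because $|F|\le C$ and $F(0)\ge c$. By Proposition \ref{prop:compact}, every sequence with $g\to\infty$ has a subsequence of the kind just considered, and the uniform statement follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $\Gamma(2-z)$ has no zeros, so by Theorem \ref{thm:asym} the real polynomial $S_{p,g}$ has no zeros in $|z|\le1$ when $g\ge g_0$. We conclude by a classical argument for self-inversive polynomials (see \cite{LS}). The function $z^{g+1}S_{p,g}(1/z)/S_{p,g}(z)$ is a Blaschke product of degree $g+1$. Its argument
\[
(g+1)\theta-2\arg S_{p,g}(e^{i\theta})
\]
therefore increases strictly from $0$ to $2\pi(g+1)$ on $[0,2\pi]$. By \eqref{eq:split}, the $g$ points at which it equals $2\pi,\dots,2\pi g$ are distinct zeros of $P_{p,g}$. As $P_{p,g}$ has degree $g$, there are no others. Theorem \ref{thm:asym} gives their positions.
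\end{proof}

\section{Examples: genus at most six}\label{sec:examples}

In this section we treat the genera for which the resolvent is given explicitly in \cite{WF}. Put $Q=(1+z)^2/z$. Substituting $x=s+1/s$ in the formulas of \cite[Section 3.1]{WF}, with their coupling constant equal to $1$ and their $h^2$ equal to $-Q$, gives for $1\le g\le6$
\begin{equation}\label{eq:low}
\psi_{1,g}=s\,\xi^g(1+\xi)^g\,z^{\lfloor g/2\rfloor}(1+z)^{g-2\lfloor g/2\rfloor}\sum_{i=0}^{g-1}U_{g,i}(Q)\,\xi^i .
\end{equation}
Here $U_{1,0}=1$, and the other polynomials are listed in Table \ref{tab}. They can also be generated from Definition \ref{def:paths}.

\begin{table}[h]
\centering\small
\begin{tabular}{cll}\hline
$g$ & $U_{g,0},\dots,U_{g,g-1}$ & test points\\\hline
2 & $3Q-1,\quad 5Q-1$ & $0,\ 4$\\\hline
3 & $15Q-13,\quad 65Q-46,\quad 60Q-34$ & $0,\ 4$\\\hline
4 & $105Q^2-160Q+21,\quad 804Q^2-1091Q+126,$ & $0,\ \frac12,\ 4$\\
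  & $1730Q^2-2088Q+210,\quad 1105Q^2-1180Q+105$ &\\\hline
5 & $945Q^2-2136Q+753,\quad 10824Q^2-22693Q+7365,$ & $0,\ 1,\ 4$\\
  & $39110Q^2-76146Q+22686,\quad 55645Q^2-100560Q+27525,$ &\\
  & $27120Q^2-45416Q+11472$ &\\\hline
6 & $10395Q^3-31701Q^2+20175Q-1485,$ & $0,\ \frac14,\ 1,\ 4$\\
  & $162357Q^3-469954Q^2+282318Q-19503,$ &\\
  & $854250Q^3-2349942Q^2+1331572Q-86086,$ &\\
  & $1987270Q^3-5197572Q^2+2778597Q-168168,$ &\\
  & $2105070Q^3-5233886Q^2+2642202Q-150150,$ &\\
  & $828250Q^3-1956570Q^2+934270Q-50050$ &\\\hline
\end{tabular}
\medskip
\caption{The polynomials in \eqref{eq:low}.}\label{tab}
\end{table}

\begin{proposition}
Conjecture \ref{conj} holds for $g\le6$ and all $p\ge g$.
\end{proposition}

\begin{proof}
The case $g=1$ is clear. For $2\le g\le6$, all the $U_{g,i}$ have the same strict sign at each test point of Table \ref{tab}, and this sign alternates from one test point to the next. Every nonzero combination of them with nonnegative coefficients therefore has $\lfloor g/2\rfloor$ distinct zeros in $(0,4)$.

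The series $s$ and $\xi$ in $1/x$ have nonnegative coefficients, so extracting $[x^{-2p-1}]$ from \eqref{eq:low} produces such a combination. Each zero $Q\in(0,4)$ gives two non-real points of the unit circle. For odd $g$ the remaining zero is $z=-1$.
\end{proof}

\appendix
\section{Proofs of lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:B}]
Changing variables from $x$ to $s$ and then to $\xi$ in the residue gives
\[
B_p(D)=[s^0]\,(1-s^2)(s+1/s)^{2p}\xi^D=[\xi^{p-D}]\,(1+2\xi)^{2p}(1+\xi)^{-p-2}.
\]
Thus $B_p(p)=1$ and $B_p(D)=0$ for $D>p$. The first order differential equation of the last function yields
\[
(p-D)B_p(D)=(3D+1)B_p(D+1)+2D\,B_p(D+2),
\]
which proves positivity.

Let $r_D=B_p(D)/B_p(D+1)$, with $r_p=\infty$, and let $y_D=3+1/D+2/r_{D+1}$. With $n=p-D$ we have $r_D=Dy_D/n$, and hence
\[
r_D=\frac{3D+1}n+\frac{n-1}n\,k_D,\qquad k_D=\frac{2D}{(D+1)\,y_{D+1}}\le\frac23,
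\]
where we set $k_{p-1}=2/3$. We prove $r_D\le r_{D+1}$ by downward induction, the case $D=p-1$ being trivial. The induction hypothesis gives $k_D\le k_{D+1}$, so for $n\ge2$,
\[
r_{D+1}-r_D\ge\frac3{n-1}-\frac{2}{3n(n-1)}>0.
\]
Finally, $nr_D=3D+1+2D/r_{D+1}\le4D+2D/r_D$, which gives the upper bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:short}]
We may assume $n\ge99$, and $q(n,r)$ vanishes unless $r\le n/99$. Let $x_r(\ell)$ be the normalized weight of the pieces of path which leave $0$ at time $n$, stay positive, and are at level $\ell\ge1$ at time $n+r$. Put $M_r=\sum_{\ell\ge1}2^\ell\|x_r(\ell)\|$. Then $M_1\le C/n$.

From level $\ell\ge1$, the falls contribute to the next sum a factor at most $(2^{\ell+1}-2)/(\ell+1)\le2^\ell/2$. The climbs and jumps contribute at most $2^\ell(8\ell+18)/(2n+1)$. In the $r$th step we have $\ell\le2r-2$, so this is at most $2^\ell/6$ when $r\le n/99$. Hence $M_r\le C(2/3)^r/n$. The last step of an excursion has bounded normalized weight, and $\|q(n,1)\|\le C/n$, so the first estimate follows.

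The normalized weights of all steps out of level $\ell$ add up to
\[
1+\frac{b-\ell+z(\ell+1+b)(\ell+2+b)}{2D+1}=1+O(2^\ell/n).
\]
In particular, the possible first steps of an excursion have total weight $V_n$. The later steps change this total by $O(\sum_rM_r/n)=O(n^{-2})$. The part which has not returned to $0$ after $\lfloor n/99\rfloor$ steps is exponentially small.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:long}]
We evaluate all weights at $z=1$ and take $g$ large. The numbers $\ell_{m-1}+2-\ell_m$ are nonnegative and add up to $2g$, so there are at most $C^g$ pairs of a word and a path. The $m$th step has weight at most $6m$.

\emph{Step 1: discarding irregular paths.} Fix $0<\delta<1/100$ and an integer $K$. Call a step \emph{exceptional} if it is a climb, a jump from a level below $K$, or a fall from a level at least $K$. An exceptional $m$th step with $m\ge K^2$ has weight at most $6m/K$. If $K$ is large in terms of $\delta$, the paths with more than $\delta g$ exceptional steps thus have total weight at most $e^{-g}g!\le e^{-g}A_g(D)$, and we discard them. At the cost of a factor $2$, we also replace an initial fall by the jump from $0$ to $0$, which has the same weight.

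A \emph{run} is a maximal block of consecutive falls. Unless a run ends the path, either its last step or the following step is exceptional. So there are at most $2\delta g$ runs and at most $\delta g$ climbs. The sequence of step types therefore has at most $e^{\epsilon g}$ possibilities, where $\epsilon$ denotes any quantity which tends to $0$ with $\delta$. Fix this sequence, and let $k$ be the number of steps which are not falls.

\emph{Step 2: removing the falls.} Delete the falls and their letters, and turn the climbs into jumps. Let each remaining step land where the next remaining step starts, and let the last one land at $0$. The result, which we call the \emph{skeleton}, is a path of $k$ jumps. The weight of a jump does not depend on the degree, so the weight of the skeleton is at least the product of the weights of the original climbs and jumps.

Fix the word and the skeleton. A run is then determined by the multiset of the starting levels of its steps. These lie in $[\ell',\ell'+h]$, where $\ell\to\ell'$ is the preceding step of the skeleton and $h=\ell+1+b-\ell'$. The normalized weight of a fall from level $i$ is at most $1/(i+1)$. Even if each fall from a positive level is given an extra factor $3/2$, the total normalized weight of the run is at most
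\[
\prod_{i=1}^{h+1}\Big(1-\frac{3}{2(i+1)}\Big)^{-1}\le\prod_{i=1}^{h+1}\Big(\frac{i+1}i\Big)^2=(h+2)^2.
\]
Here we used that the length of the run is fixed, so that the number of falls from $0$ is determined by the others. The numbers $h$ add up to at most $2g$, and there are at most $2\delta g$ runs. The product over all runs is therefore at most $e^{\epsilon g}$.

It remains to account for the factors $2D_{m-1}+1$ of the falls. Rearrange the word so that the letters of the skeleton come first, followed by the letters of the falls in their original order. This is a bijection on the words with $D_g=D$. It increases the degree before each fall by at least the number of later steps which are not falls. The total weight for our sequence of types is thus at most
\[
e^{\epsilon g}\big(T^{g-k}[z^k]u_k\big)(D).
\]
By Proposition \ref{prop:paths}, $[z^k]u_k=[z^0]u_k$. At $z=0$ the steps out of any level have total weight at most $2D_{m-1}+2$, so $[z^0]u_k\le(k+1)A_k$. We obtain the bound $(g+1)e^{\epsilon g}A_g(D)$. As $\delta$ is arbitrary, this proves i).

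\emph{Step 3: the exponential gain.} In ii), each of the last $L=\lfloor g/100\rfloor$ steps starts at a positive level. If at least $L/2$ of them are falls, the extra factors in Step 2 improve the bound by $(2/3)^{L/2}$.

Otherwise at least $L/2$ of them are not falls. There are at most $3g/5+1$ jumps and $\delta g$ climbs, so at least $g/3$ falls occur before the last $L$ steps. For each of these, the factor $2D_{m-1}+1$ is at most $1-L/(6g)$ times its rearranged value. This improves the bound by $(1-L/(6g))^{g/3}$.

In both cases we gain $e^{-cg}$ with $c$ independent of $\delta$. Taking $\delta$ small proves ii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:scalar}]
Put
\[
\pi_m=\sum_{n<m}\ \sum_{r>m-n}q(n,r)\,\sigma_n,\qquad\hat\sigma_m=\sigma_m+\pi_m .
\]
Then \eqref{eq:sigma} becomes
\begin{equation}\label{eq:hat}
\hat\sigma_{m+1}=\hat\sigma_m+\sigma_m\sum_rq(m,r)+\nu_{m+1}.
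\end{equation}
Since $|V_n|\le C/n$, we have $|e^{X_n-X_m}|\le C(m-n+1)^C$ for $n\le m$. With $Y_m=\max_{n\le m}|\eta_n|$ and $\hat\eta_m=e^{-X_m}\hat\sigma_m$, it follows that
\[
|\hat\eta_m-\eta_m|\le CY_m/m,\qquad|\hat\eta_{m+1}-\hat\eta_m|\le C(1+Y_m)/m^2.
\]
Summing gives $|\eta_m-\eta_n|\le C(1+Y_m)/n$ for $m\ge n$. Take $n$ fixed with $C/n\le1/2$. As $Y_n$ is bounded by \eqref{eq:sigma}, this bounds $Y_m$ for all $m$, and the first two estimates follow.

In the nonnegative case, $\sigma_m$ is nondecreasing and at least $1$, so $0\le\pi_m\le C\sigma_m/m$. By \eqref{eq:hat}, $\hat\sigma_{m+1}\ge(1+V_m-C/m^2)\hat\sigma_m$. Hence $\hat\eta_m$, and with it $\eta_m$, is bounded below.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
Reveal the bits in the order $a_1,a_2,b_2,\dots,a_g,b_g$. By Lemma \ref{lem:B}, $\mathbb P(\omega)$ is a product of log-concave functions of the partial sums of the bits. The partial sums thus form a Markov chain. From the value $i$, the next bit equals $1$ with probability $h(i+1)/(h(i)+h(i+1))$, where $h$ is the total weight of the continuations. The function $h$ is log-concave by backward induction, since products and convolution with $(1,1)$ preserve log-concavity. So this probability is nonincreasing in $i$.

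Consider the two possible values of a bit of the $m$th letter, and couple their continuations using common uniform variables. The partial sums differ by one until they meet, and agree afterwards. The two words therefore differ in at most two bits, and their degrees differ by at most one. By \eqref{eq:V} and $D_i\ge i$, the two values of $X_g-X_n$ differ by at most $C/\max(m,n)$. The squares of these bounds add up to $O(1/n)$, and the Azuma--Hoeffding inequality applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:initial}]
Fix a bit of the $m_0$th letter. Constants may depend on $m_0$, and we only consider words in which this bit is $0$. Exchanging it with a bit equal to $1$ in the $m$th letter, $m>m_0$, preserves $D_g$ and multiplies $A(\omega)$ by
\[
G_m=\prod_{n=m_0}^{m-1}\Big(1+\frac2{2D_n+1}\Big).
\]
Let $\mathcal E$ be a set of such words, each having at least $J$ ones in the letters $m_0+1,\dots,M$. For each position the exchange is injective, so
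\begin{equation}\label{eq:swap}
J\,\mathbb P(\mathcal E)\le2\sum_{m=m_0+1}^M\frac1{\min_{\mathcal E}G_m}.
\end{equation}

Since $D_n\le3n$, we always have $G_m\ge c\,m^{1/3}$. For large $M$, the words with at least $M^{3/4}$ ones among their first $\min(M,g)$ letters therefore have probability at most $CM^{-1/12}$. Remove these words for every power of two $M\ge M_0$, at a total cost of $CM_0^{-1/12}$. The remaining words satisfy $D_n\le n+(2n)^{3/4}$ for $n\ge M_0$. Hence $G_m\ge c'm$, with $c'$ depending on $M_0$.

By \eqref{eq:swap}, the remaining words with at least $j/2$ ones have probability $O(\log g/j)$, which tends to zero. For the others we have $p-D_g\ge j/2-1$, and we simply change our bit to $1$. This is injective, and by Lemma \ref{lem:B} it multiplies the probability by
\[
G_g\,\frac{B_p(D_g+1)}{B_p(D_g)}\ge c\,c'\min\big(j,\sqrt{gj}\big)\longrightarrow\infty .
\]
So their probability also tends to zero. Letting $M_0\to\infty$ completes the proof.
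\end{proof}

\end{document}
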